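\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\alp}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Sig}{\Sigma}
\newcommand{\Hks}{\mathcal{H}_k^*}
\newcommand{\Pa}{\mathcal{P}_\alpha}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ov}[1]{{\mspace{1mu}\overline{\mspace{-1mu}#1\mspace{-1mu}}\mspace{1mu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title{On a Normal Form for the Iterated Bounded Hairpin Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
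The \emph{bounded hairpin completion} is an operation on words which models
how a folded DNA strand extends itself. Kopecki proved that the iterated
bounded hairpin completion of any language can be obtained from that language,
effectively, by finite union, intersection with regular sets, and concatenation
with regular sets. His expression is built by a recursion on the length bounds.

We give a short proof without this recursion. One induction over the
derivation shows that, after a bounded initial extension, all further steps can
be taken to copy prefixes of a single word. The theorem is read off from this
normal form as an explicit formula. The same formula lowers the number of
states needed in the regular case from $2^{\Oh(m^2)}n$ to $2^{\Oh(m)}n$, where
$m$ is the length bound and $n$ is the size of the given NFA. The exponent is
optimal up to a constant factor.
\end{abstract}

\section{Introduction}

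A DNA strand of the form $\gam\alp\beta\ov\alp$, where the bar denotes the
reversed Watson--Crick complement, can fold so that $\ov\alp$ binds to $\alp$.
A polymerase may then use the overhang $\gam$ as a template and produce
$\gam\alp\beta\ov\alp\ov\gam$. Cheptea, Mart\'{\i}n-Vide, and
Mitrana~\cite{CMM} turned this reaction and its mirror image into an operation
on formal languages, the \emph{hairpin completion}. In the \emph{bounded}
variant, due to Ito, Leupold, Manea, and Mitrana~\cite{ILM,ILMM}, the length of
$\gam$ is limited by a constant. They showed that iterating this variant
preserves the context-free, the context-sensitive, and the recursively
enumerable languages.

The regular case was left open in~\cite{ILM} and settled by Kopecki~\cite{Kop}
through a representation theorem which holds for arbitrary languages
(Theorem~\ref{main} below). His proof uses separate bounds $\ell$ and $r$ for
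the two ends and recursively lowers the larger one. On each level it analyzes
the steps that follow a step of maximal length, and a further induction on
blocks of factors shows that all the words so described can be derived. The
result is an expression with $\ell+r$ nested levels of starred factors. We know
of no other proof of the theorem in this generality. For a related operation,
Okubo and Yokomori~\cite{OY} obtain the corresponding closure property in the
one-sided case, but their two-sided result concerns classes which contain all
linear languages.

In Section~\ref{sec:main} we show that one level is enough. We use
factorizations, here called \emph{fans}, which Kari, Kopecki, and
Seki~\cite[Section~4.1]{KKS} introduced to describe the unbounded iterated
completion of special words, namely the non-crossing words in which $\ov\alp$
occurs only as a suffix. For other words a completion step may lead out of the
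fans over the starting word. Our observation is that such a step merely turns
the fan around and moves its base, and that the base never has to move by more
than the length bound at either end. Thus the bounds stay fixed throughout the
proof, and the only step analyzed is the next one.

The change of base and the invariant which bounds it (Case~3 and
condition~\eqref{inv} in Lemma~\ref{lem:normal}) are the new part.
Lemma~\ref{lem:prefixes} collects elementary facts from~\cite{Kop,KKS}, and the
arguments for Lemma~\ref{lem:fan} and for Cases~1 and~2 are adapted
from~\cite{KKS}. All of them are proved here, so the proof of
Theorem~\ref{main} uses no outside result.

In Section~\ref{sec:size} we count states. For $m=\max\{\ell,r\}$, the size of
an NFA for the iterated completion was placed between $2^m$ and
$2^{\Oh(m^2)}n$ in~\cite{Kop}. Our formula gives $2^{\Oh(m)}n$.

\section{Definitions and Notation}

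Let $\Sig$ be a finite alphabet with an \emph{involution} $a\mapsto\ov a$,
extended to words by $\ov{a_1\cdots a_n}=\ov{a_n}\cdots\ov{a_1}$ and to
languages elementwise. We write $\e$ for the empty word, $\abs w$ for the
length of $w$, and $\Sig^{\leq n}$ for the set of words of length at most $n$.
The notation $x\leq w$ means that $x$ is a prefix of $w$. The \emph{size} of a
non-deterministic finite automaton (NFA) is its number of states.

\subsection{The Hairpin Completion}

Fix $k\geq 1$ and bounds $\ell,r\in\N$. A \emph{left step} and a
\emph{right step} have the form
\begin{equation*}
  \alp\beta\ov\alp\ov\gam \to \gam\alp\beta\ov\alp\ov\gam
  \quad(\abs\gam\leq\ell)
  \qquad\text{and}\qquad
  \gam\alp\beta\ov\alp \to \gam\alp\beta\ov\alp\ov\gam
  \quad(\abs\gam\leq r),
\end{equation*}
respectively, where $\alp\in\Sig^k$ and $\beta,\gam\in\Sig^*$. For given $\alp$
and $\gam$ they act on a language $M$ by
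\begin{equation}\label{maps}
  M\mapsto \gam\,(M\cap\alp\Sig^*\ov\alp\ov\gam)
  \qquad\text{and}\qquad
  M\mapsto (M\cap\gam\alp\Sig^*\ov\alp)\,\ov\gam.
\end{equation}
We write $w\to^* z$ if zero or more steps lead from $w$ to $z$. The
\emph{iterated parameterized hairpin completion} of a language $L$ is
\begin{equation*}
  \Hks(L,\ell,r)=\{z \mid w\to^* z \text{ for some } w\in L\},
\end{equation*}
and the case $\ell=r$ is the \emph{iterated bounded hairpin completion}.
Applying the involution to all words and exchanging $\ell$ with $r$ turns left
steps into right steps and vice versa. This is what we mean by \emph{symmetry}.

\section{The Iterated Bounded Hairpin Completion}\label{sec:main}

This section contains the new proof of \cite[Theorem~3.1]{Kop}.

\begin{theorem}\label{main}
  For every language $L$ and all $\ell,r\in\N$, the language $\Hks(L,\ell,r)$
  is given by a finite, effectively constructible expression built from $L$ by
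  union, intersection with regular sets, and concatenation with regular sets.
\end{theorem}

\begin{corollary}
  A class of languages which is (effectively) closed under these three
  operations is (effectively) closed under iterated bounded hairpin completion.
  The regular languages form such a class.
\end{corollary}

From now on let $m=\max\{\ell,r,1\}$.

\subsection{\texorpdfstring{$\alp$}{alpha}-Prefixes}

Fix $\alp\in\Sig^k$. A word $c$ is an \emph{$\alp$-prefix} of $u$ if
$c\alp\leq u$, and $\Pa(u,n)$ is the set of $\alp$-prefixes of $u$ of length at
most $n$. We abbreviate $c\alp\leq d\alp$ by $c\preceq d$. This relation is
transitive, and it orders the $\alp$-prefixes of any one word by length. We
work in the set
\begin{equation*}
  W_\alp=\alp\Sig^m\Sig^*\ov\alp,
\end{equation*}
which is closed under the involution.

\begin{lemma}\label{lem:prefixes}
  Let $u,z\in W_\alp$ and let $c_1,\ldots,c_n$ be $\alp$-prefixes of $u$.
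  \begin{enumerate}
    \item We have $\e\preceq c_1\preceq c_1c_2\preceq\cdots\preceq c_1\cdots c_n$.
    \item Every $\alp$-prefix of $c_1\cdots c_nz$ has the form
      $c_1\cdots c_{i-1}d$ with $d\preceq c_i$, or the form $c_1\cdots c_nd$
      with $d\alp\leq z$.
    \item The steps from $u$ are exactly $u\to xu$ with $x\in\Pa(\ov u,\ell)$
      and $u\to u\ov y$ with $y\in\Pa(u,r)$. Their results lie in $W_\alp$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both $\alp$ and $c_i\alp$ are prefixes of $u$, so $\alp\leq c_i\alp$. This
  gives~1.

  For~2, let $c$ be the $\alp$-prefix. If $\abs c\geq\abs{c_1\cdots c_n}$, it
  has the second form. Otherwise take the least $i$ with
  $\abs c<\abs{c_1\cdots c_i}$. By~1, the word $c_1\cdots c_i$ is an
  $\alp$-prefix of $c_1\cdots c_nz$ as well. Hence $c\preceq c_1\cdots c_i$,
  and $c$ has the first form.

  For~3, a right step has to use the suffix $\ov\alp$, and $u$ is too long for
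  a prefix $y\alp$ with $\abs y\leq r$ to overlap this suffix. The result
  $u\ov y$ ends with $\ov{y\alp}$, hence with $\ov\alp$. Left steps are
  symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $u\in W_\alp$ and consider a factorization
\begin{equation}\label{fan}
  z=x_s\cdots x_1\,u\,\ov{y_1}\cdots\ov{y_t}
  \qquad\text{with all } \abs{x_i}\leq\ell \text{ and all } \abs{y_j}\leq r.
\end{equation}
We call $u$ the \emph{base}, and the (possibly empty) words $x_i$ and $y_j$ the
left and right \emph{pieces}. We say that $z$ is
\begin{itemize}
  \item a \emph{right fan over $u$} if all pieces are $\alp$-prefixes of $u$
    and some $y_j$ is a longest piece;
  \item a \emph{left fan over $u$} if all pieces are $\alp$-prefixes of $\ov u$
    and some $x_i$ is a longest piece.
\end{itemize}

\begin{lemma}\label{lem:fan}
  If $z$ is a fan over $u$, then $u\to^* z$.
\end{lemma}

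\begin{proof}
  By symmetry let \eqref{fan} be a right fan. If $s=0$, then $t$ right steps
  lead from $u$ to $z$. Otherwise we remove the shorter of the two outermost
  pieces and use induction on $s+t$. If $x_s\preceq y_t$, removing $x_s$ leaves
  a right fan $z'$ with $x_s\alp\leq y_t\alp\leq\ov{z'}$. If not, $y_t$ is
  strictly shorter than $x_s$, so removing it leaves a right fan $z'$ with
  $y_t\alp\leq x_s\alp\leq z'$. In both cases $u\to^* z'\to z$ by
  Lemma~\ref{lem:prefixes}.
\end{proof}

The next lemma is the normal form.

\begin{lemma}\label{lem:normal}
  Let $w\in W_\alp$ and $w\to^* z$. Then $z$ is a fan over a word $u$ with
  $w\to^* u$ and $\abs u\leq\abs w+2m$.
\end{lemma}

\begin{proof}
  We show by induction on the number of steps that $z$ is a fan whose base $u$
  and longest piece $v$ satisfy
  \begin{equation}\label{inv}
    w\to^* u=p\,w\,\ov q \qquad\text{for some } p,q\preceq v.
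  \end{equation}
  This suffices, as $\abs v\leq m$. For $z=w$ take $u=w$ and one empty right
  piece. Now let $z$ be such a fan. By symmetry it is a right fan~\eqref{fan},
  say with $v=y_j$. Consider one more step.

  \medskip\noindent
  \emph{Case 1: a right step $z\to z\ov y$.}
  As $\abs{y\alp}\leq\abs u$, we have $y\alp\leq x_s\cdots x_1u$. By
  Lemma~\ref{lem:prefixes}(2), $y$ is a product of $\alp$-prefixes of $u$, each
  of length at most $\abs y\leq r$. Add them as right pieces. A longest piece
  $v'$ is still on the right and $v\preceq v'$, so \eqref{inv} is preserved.

  \medskip
  For a left step $z\to xz$ we have $x\alp\leq y_t\cdots y_1q\,\ov w$, as
  $\abs{x\alp}\leq\abs w$. Lemma~\ref{lem:prefixes}(2), applied to
  $y_t,\ldots,y_1,q\preceq v$, leaves two possibilities.

  \medskip\noindent
  \emph{Case 2: $x$ is a product of words $c\preceq v$.}
  Each has length at most $\abs x\leq\ell$. Add them as left pieces. We obtain
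  a right fan with the same $u$ and $v$.

  \medskip\noindent
  \emph{Case 3: $x=y_t\cdots y_1q\,d$ with $d\alp\leq\ov w$.}
  Move $y_1,\ldots,y_j$ into the base, that is, let
  \begin{equation*}
    q'=y_j\cdots y_1q,\qquad
    u'=u\,\ov{y_1}\cdots\ov{y_j}=p\,w\,\ov{q'},\qquad
    v'=q'd.
  \end{equation*}
  Then $j$ right steps lead from $u$ to $u'$, and
  $v'\alp\leq q'\ov w\leq\ov{u'}$. Lemma~\ref{lem:prefixes}(1) gives
  $v=y_j\preceq q'$ and $\e\preceq d$, so $v\preceq q'\preceq v'$. Hence
  $c\preceq v'$ holds for $c=p$, for $c=q'$, and for every old piece $c$.
  Therefore
  \begin{equation*}
    xz=(y_t\cdots y_{j+1}\,v'\,x_s\cdots x_1)\;u'\;(\ov{y_{j+1}}\cdots\ov{y_t})
  \end{equation*}
  is a left fan over $u'$ with longest piece $v'$, and it
  satisfies~\eqref{inv}. The new left pieces $y_t,\ldots,y_{j+1},v'$ obey the
  bound $\ell$ because their product is $x$.
\end{proof}

It remains to write down the expression. Let
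\begin{equation*}
  K=\{u \mid w_0\to^* u \text{ and } \abs u\leq\abs{w_0}+4m
        \text{ for some } w_0\in L\}.
\end{equation*}
This is the union of the images of $L$ under the finitely many sequences of
maps~\eqref{maps} whose words $\gam$ are non-empty and have total length at
most $4m$. So $K$ has an expression of the required kind. With the
abbreviations $K_\alp=K\cap W_\alp$, $A=\Pa(v\alp,\ell)$, and $B=\Pa(v\alp,r)$,
we claim that
\begin{equation}\label{formula}
\begin{split}
  \Hks(L,\ell,r)=K
  &\;\cup\bigcup_{\alp\in\Sig^k,\ v\in\Sig^{\leq r}}
     A^*\,\bigl(K_\alp\cap v\alp\Sig^*\bigr)\,\ov{B^*vB^*}\\
  &\;\cup\bigcup_{\alp\in\Sig^k,\ v\in\Sig^{\leq\ell}}
     A^*vA^*\,\bigl(K_\alp\cap\Sig^*\ov\alp\ov v\bigr)\,\ov{B^*}.
\end{split}
\end{equation}

The two unions list the right and the left fans over words of $K_\alp$, sorted
by their longest piece $v$. Thus Lemma~\ref{lem:fan} gives the inclusion from
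right to left.

Conversely, let $w_0\to^* z$ with $w_0\in L$ and $z\notin K$. Let $w$ be the
first word of this derivation with $\abs w\geq\abs{w_0}+m$; then
$\abs w<\abs{w_0}+2m$. Since $w_0$ admits a step, $\abs w\geq 2k+m$. Since $w$
results from a step, it begins with some $\alp\in\Sig^k$ and ends with
$\ov\alp$. So $w\in W_\alp$, and by Lemma~\ref{lem:normal} the word $z$ is a
fan over a word of $K_\alp$. This proves~\eqref{formula}. The finite sets $A$
and $B$ are read off from $v\alp$, so the expression is effective, and
Theorem~\ref{main} follows.\qed

\begin{example}
  To illustrate Case~3, let $\alp=a$ and $\ell=r=8$, and let $w\in W_a$ satisfy
  $abaca\leq w$ and $ada\leq\ov w$. Two right steps yield the right fan
  $z=w\,\ov{abac}\;\ov{ab}$. The left step with $x=ab\,abac\,ad$ copies both
  pieces and reaches into $w$. Its result is the left fan
  $(ab)(abacad)\,u'\,\ov{ab}$ over $u'=w\,\ov{abac}$.
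\end{example}

\section{The Size of NFAs for the Iterated Completion}\label{sec:size}

We regard $\Sig$ and $k$ as constants. For the fixed language
$L=c\{\ov a,\ov b\}^*a^k\ov a^k$ over six letters, every NFA for $\Hks(L,m,m)$
has at least $2^m$ states \cite[Theorem~4.1(1) and its proof]{Kop}.
Formula~\eqref{formula} meets this bound up to a constant factor in the
exponent.

\begin{theorem}\label{thm:nfa}
  If $L$ is accepted by an NFA of size $n$, then $\Hks(L,\ell,r)$ is accepted
  by an NFA of size $2^{\Oh(m)}n$, where $m=\max\{\ell,r,1\}$.
\end{theorem}

\begin{proof}
  In the standard constructions, sizes add under union and concatenation and
  multiply under intersection.

  Consider $K$ first. A sequence of maps in its expression is determined by the
  concatenation of its words $\gam$, by the cut points, and by a side and a word
  $\alp$ for each of at most $4m$ maps. So there are $2^{\Oh(m)}$ sequences.
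  Each sends $L$ to a language $p(L\cap R)\ov q$, where $\abs{pq}\leq 4m$ and
  $R$ is the set of words to which its steps can be applied in turn. For a word
  of length at least $2(m+k)$, the first and the last $m+k$ letters determine
  whether a given step applies, and they determine the first and the last $m+k$
  letters of the result. Hence $R$ is a union of words shorter than $2(m+k)$
  and of languages $e\Sig^*f$ with $e,f\in\Sig^{m+k}$. It therefore has an NFA
  of size $2^{\Oh(m)}$, and $K$ has one of size $2^{\Oh(m)}n$.

  Formula~\eqref{formula} has $2^{\Oh(m)}$ terms. Each combines one copy of $K$
  with a constant number of regular sets. These have NFAs of size $\Oh(m^2)$,
  because $A$ and $B$ consist of at most $m+1$ words of length at most $m$. The
  total size is $2^{\Oh(m)}n$.
\end{proof}

\section{Final Remarks and Open Problems}

Every word in the iterated bounded hairpin completion arises by adding at most
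$4m$ letters to a word of the given language and then forming at most one fan.
This yields both the representation theorem and the order of the exponent in
the size of NFAs. Two quantitative questions are not answered here:
\begin{enumerate}
  \item For a given alphabet, what is the best constant in the exponent of
    Theorem~\ref{thm:nfa}?
  \item For a fixed regular language, the subset construction gives a
    deterministic automaton whose size is doubly exponential in $m$. Does a
    singly exponential size suffice?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{CMM}
D.~Cheptea, C.~Mart\'{\i}n-Vide, and V.~Mitrana.
A new operation on words suggested by DNA biochemistry: Hairpin completion.
In \emph{Transgressive Computing}, 2006.

\bibitem{ILMM}
M.~Ito, P.~Leupold, F.~Manea, and V.~Mitrana.
Bounded hairpin completion.
\emph{Information and Computation} 209, 2011.

\bibitem{ILM}
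M.~Ito, P.~Leupold, and V.~Mitrana.
Bounded hairpin completion.
In \emph{LATA 2009}, LNCS 5457. Springer, 2009.

\bibitem{KKS}
L.~Kari, S.~Kopecki, and S.~Seki.
On the regularity of iterated hairpin completion of a single word.
\emph{Fundamenta Informaticae} 110, 2011.
Numbering as in arXiv:1104.2385.

\bibitem{Kop}
S.~Kopecki.
On the iterated hairpin completion.
arXiv:1010.3640, 2010.

\bibitem{OY}
F.~Okubo and T.~Yokomori.
On the hairpin incompletion.
\emph{Fundamenta Informaticae} 110, 2011.
arXiv:1102.3503.

\end{thebibliography}

\end{document}
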